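\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\poly}{poly}
\newcommand{\E}{\mathbb{E}}

\title{The Separation Threshold for Trace Reconstruction\\ from Linearly Many Traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Trace reconstruction asks for an unknown string $x\in\{0,1\}^n$, given independent copies of $x$ from which each bit has been deleted with probability $\delta$. Aamand, Liu and Narayanan showed that $O(n\log n)$ traces suffice when $\delta$ is a small constant and consecutive ones of $x$ are separated by at least $C\log^8 n$ zeros. We show that separation $C\log^2 n$ is enough, and that $O(n)$ traces then suffice, in polynomial time, for any constant error probability. If no run of zeros is longer than $A$, the number of traces drops to $O(A\log(2n/A))$, which is optimal. The separation is optimal up to a constant factor as well: at separation $o(\log^2 n)$, every algorithm needs $n^{3/2-o(1)}$ traces.
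\end{abstract}

\section{Introduction}

Trace reconstruction is the problem of learning a string from random subsequences of it. A \emph{trace} of $x\in\{0,1\}^n$ is what remains after each bit is deleted independently with a known probability $\delta$. An algorithm receives independent traces and has to output $x$. This formulation goes back to Batu, Kannan, Khanna and McGregor~\cite{BKKM04}.

For arbitrary strings and constant $\delta$, Burudgunte, Valiant and Wang~\cite{BVW26} recently proved that quasipolynomially many traces suffice. Two subsequent preprints give a quasipolynomial-time algorithm~\cite{OAI26b} and a lower bound of $n^{\Omega(\log\log n)}$ traces~\cite{OAI26a}. Polynomial bounds therefore require an assumption on $x$.

We study the assumption that $x$ is \emph{$L$-separated}, meaning that at least $L$ zeros lie between any two ones. Aamand, Liu and Narayanan~\cite{ALN25} reconstruct such strings with high probability from $O(n\log n)$ traces in polynomial time, provided that $L\ge C\log^8 n$ and $\delta\le 1/(3\cdot 10^6)$. To our knowledge this is the best previous result for the class. We determine, up to constant factors, how much separation a result of this kind requires and how many traces are then needed.

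\paragraph{Main Results}
A \emph{run} will always mean a maximal block of zeros.

\begin{theorem}\label{thm:main}
There is a universal constant $C$ with the following property. Let $n\ge2$ and $\delta\le 10^{-4}$, let $A$ be an integer with $C\log^2 n\le A\le n$, and let $n^{-10}\le\eta\le 1/3$. Suppose that $x\in\{0,1\}^n$ is $L$-separated with $L\ge C\log^2 n$ and has no run longer than $A$. Then $x$ can be reconstructed with probability at least $1-\eta$, in $\poly(n)$ time, from
\[
O\Big(A\log\frac{n}{A\eta}\Big)
\]
traces. In particular, with no assumption on the longest run, $O(n\log(1/\eta))$ traces suffice.
\end{theorem}

Taking $A=n$ and $\eta=n^{-10}$ gives the conclusion of~\cite{ALN25} with $\log^2 n$ in place of $\log^8 n$. For constant $\eta$ the number of traces is linear, and it is polylogarithmic if all runs have polylogarithmic length. The next theorem shows that the separation cannot be lowered further.

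\begin{theorem}\label{thm:lower}
For every $\delta\in(0,1)$ there is a constant $K$ such that the following holds for all $n,L\ge1$. An algorithm that reconstructs, with probability at least $2/3$, every $L$-separated $n$-bit string with no run longer than $L+1$ must use at least $\lfloor n^{3/2}e^{-K\sqrt L}\rfloor$ traces.
\end{theorem}

Fix $0<\delta\le10^{-4}$ and $\varepsilon>0$. The strings in Theorem~\ref{thm:lower} require $\Omega(n^{3/2-\varepsilon})$ traces when $L\le(\varepsilon/K)^2\log^2 n$, but only $O(\log^3 n)$ traces when $L=\lceil C\log^2 n\rceil$. Above this threshold, the bound in Theorem~\ref{thm:main} is tight for constant $\eta$ (Proposition~\ref{prop:fano}).

Our algorithm, like that of~\cite{ALN25}, needs $\delta$ to be a small constant. We leave open whether Theorem~\ref{thm:main} extends to every fixed $\delta<1$.

\paragraph{Comparison to Related Work}
Separated strings were considered earlier by Krishnamurthy, Mazumdar, McGregor and Pal~\cite{KMMP21}. They allow any constant $\delta$ and use $\poly(n)$ traces, but a string with $k$ ones must be $\Omega(k\log n)$-separated. With no bound on $k$, this means separation of order $\sqrt{n\log n}$. Davies, R\'acz, Rashtchian and Schiffer~\cite{DRRS21} use very few traces on strings with long runs, but recover $x$ only approximately.

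Our upper bound builds on~\cite{ALN25}. From that paper we take the division into a coarse and a fine phase, the use of an alignment that can err in only one direction, and the idea of verifying it from both ends of the trace. We also follow the outline of its analysis, which is an induction on length, with the lag truncated at $O(\log n)$, that cuts the instance until a nearly periodic piece remains. The alignment rule, the choice of cuts, the treatment of the periodic piece and the reuse of traces are new.

Theorem~\ref{thm:lower} hides a shifted defect in a periodic string, as do the lower bounds of Holden and Lyons~\cite{HL20} and Chase~\cite{Chase21}. Chase obtained $\tilde\Omega(n^{3/2})$ for strings that are not separated. To randomize the position of the defect we use the paired hiding construction that appears in~\cite{OAI26a}, which develops the common-mass arguments of~\cite{MPV14,HL20}. Our contribution here is to show that separation costs only a factor $e^{O(\sqrt L)}$.

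\subsection{Technical Contributions}

Suppose that $\sqrt L$ consecutive ones are deleted from $(0^L1)^k$. The merged run has about $L^{3/2}$ zeros and standard deviation about $L^{3/4}$. Both these deletions and a deviation by a whole period have probability $e^{-\Theta(\sqrt L)}$. So a trace can mislead us about the number of ones we have passed, at a rate of $e^{-\Theta(\sqrt L)}$. This is the source of the lower bound. The upper bound has to show that no arrangement of run lengths is substantially worse.

\paragraph{The alignment procedure.}
Given estimates of the first run lengths, we want to find the $m$th one of $x$ in a trace. The procedure of~\cite{ALN25} matches the runs of the trace greedily, and it grants each match enough slack to cover the worst fluctuation in the entire trace. A wrong alignment can spend this slack again at every step. We instead give each stretch of $r$ runs a shared budget of $O(r+\log n)$ for its total squared normalized error. The true alignment respects all of these budgets, and dynamic programming decides whether some alignment does.

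We then show that the part of a trace coming from $m$ runs can rarely be aligned to $m-1$ runs. With shared budgets, a wrong alignment may fail through many small errors, so there need not be a single mismatch at which to cut. We cut instead where the \emph{probability} of maintaining a given lag drops below a constant. An averaging argument shows that the remaining piece is nearly periodic in an $\ell_2$ sense. On this piece, slipping by a period forces the deletion of $\Omega(\sqrt L)$ specified ones, which matches the rate above.

\paragraph{Reconstructing $x$.}
A trace can be aligned correctly whenever a certain event holds, and this event does not depend on our estimates. So the same $O(\log n)$ traces can be reused to estimate every run, from left to right. We then isolate each run in fresh traces and average its observed length.

\paragraph{Road map of our paper}
Section~\ref{sec:notation} fixes notation. Section~\ref{sec:align} defines and analyzes alignments, and Section~\ref{sec:algorithm} uses them to prove Theorem~\ref{thm:main}. Section~\ref{sec:lower} contains the lower bounds.

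\section{Notation}\label{sec:notation}

\begin{itemize}
\item Logarithms are natural. We put $p=1-\delta$ and $\ell=2\lceil 10\log n\rceil$. In Sections~\ref{sec:align} and~\ref{sec:algorithm} we assume $\delta\le10^{-4}$.
\item Intervals of indices consist of integers. For a sequence $z$ and an interval $J$, we write $z(J)=\sum_{j\in J}z_j$ and $z_{u:v}=z([u,v))$.
\item For $s,b\ge0$, let $\Delta(s,b)=(\sqrt s-\sqrt b)^2$. The Euclidean triangle inequality gives
\begin{equation}\label{eq:delta}
\Delta\Big(\sum_i s_i,\sum_i b_i\Big)\le\sum_i\Delta(s_i,b_i),
\qquad
\Delta(s,b)\le2\Delta(s,c)+2\Delta(c,b).
\end{equation}
\end{itemize}

\section{Main Alignment Procedure}\label{sec:align}

\subsection{Description and Main Lemmas}

\begin{definition}
Let $s_0,\dots,s_{r-1}$ and $\beta=(\beta_j)$ be sequences of nonnegative reals, let $I$ be an interval of indices of $\beta$, and let $\Gamma\ge1$. A \emph{$\Gamma$-alignment of $s$ to $\beta$ inside $I$} is a sequence of disjoint nonempty intervals $J_0,\dots,J_{r-1}\subseteq I$, ordered from left to right, such that
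\begin{equation}\label{eq:budget}
\sum_{y=q}^{q'}\Delta\big(s_y,\beta(J_y)\big)\le\Gamma\Big(\ell+\sum_{y=q}^{q'}|J_y|\Big)
\qquad\text{for all }0\le q\le q'<r.
\end{equation}
We call the $J_y$ \emph{windows}. They need not be adjacent. The empty sequence has an alignment inside every interval, including an empty one.
\end{definition}

To stay within integer arithmetic, the algorithm uses a rounded version. For integer sequences $s$ and $b$, we say that $s$ \emph{fits} $b$ inside $I$ if there are windows satisfying~\eqref{eq:budget} with $\beta=b$, with $\Gamma=12$, and with each $\Delta$ replaced by $\lfloor\Delta\rfloor$. Every $12$-alignment is a fit, and every fit is a $13$-alignment.

Fitting can be decided in polynomial time. Given windows, define the \emph{debt} by the cumulative-sum recursion of Page~\cite{Page54}:
\[
\rho_0=0,\qquad \rho_{q+1}=\max\big\{0,\ \rho_q+\lfloor\Delta(s_q,b(J_q))\rfloor-12|J_q|\big\}.
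\]
The windows form a fit exactly when every $\rho_q$ is at most $12\ell$. The recursion is monotone in $\rho_q$. It therefore suffices to tabulate, for each $q$ and $j$, the least debt of a fit of $s_0,\dots,s_{q-1}$ whose last window ends at $j$.

We analyze alignments in a model where only ones are deleted. Fix $1\le m\le n$ and reals $\alpha_0,\dots,\alpha_{m-1}\ge0$, and think of $\alpha_i$ as the distance between ones numbered $i$ and $i+1$. Each index in $\{1,\dots,m-1\}$ is independently \emph{deleted} with probability $\delta$, and otherwise \emph{survives}. For $0\le u\le v\le m$, let $u=i_0<\dots<i_r=v$ list $u$, $v$ and the surviving indices between them, and put
\[
S[u,v]=(\alpha_{i_0:i_1},\dots,\alpha_{i_{r-1}:i_r}).
\]
We call the pairs $(i_q,i_{q+1})$ \emph{steps}. Note that $S[u,v]$ depends only on deletions strictly between $u$ and $v$.

Our first lemma says that the true alignment is available when $\beta$ is close to $\alpha$.

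\begin{lemma}\label{lem:true}
Suppose that $\sum_{i\in I}\Delta(\alpha_i,\beta_i)\le\Gamma(\ell+|I|)$ for all intervals $I\subseteq[u,v)$. Then $S[u,v]$ always has a $\Gamma$-alignment to $\beta$ inside $[u,v)$.
\end{lemma}

\begin{proof}
Take $J_q=[i_q,i_{q+1})$ and apply~\eqref{eq:delta}.
\end{proof}

The second says that a shorter alignment is unlikely. It assumes no relation between $\alpha$ and $\beta$.

\begin{lemma}\label{lem:main}
Let $\Lambda=160000\,\Gamma\ell^2$, and suppose that $\beta_0,\dots,\beta_{m-2}\ge\Lambda$. Then $S[0,m]$ has a $\Gamma$-alignment to $\beta$ inside $[0,m-1)$ with probability at most $1/500$.
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:main}}

Fix $\Gamma$ and put $D=25\Gamma$, so that $\sqrt{\Lambda/D}=80\ell$. Extend $\beta$ to a sequence indexed by $\mathbb Z$ with all entries at least $\Lambda$. All alignments in this subsection are $\Gamma$-alignments to $\beta$.

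Consider a block of consecutive steps of an alignment, leading from $i$ to $i'$. Let $[j,j')$ be the smallest interval containing their windows. The \emph{saving} of the block is $(i'-i)-(j'-j)$. An alignment is \emph{tame} if no block has saving greater than $\ell$. Every block of a tame alignment is itself a tame alignment.

For $u<v$ and integers $d,d'$, let $E(u,d;v,d')$ be the event that $S[u,v]$ has a tame alignment inside $[u-d,v-d')$. Informally, one can pass from lag $d$ at $u$ to lag $d'$ at $v$. For $u=v$, we declare that the event holds exactly when $d'\le d$. In either case the event is preserved by increasing $d$ or decreasing $d'$. Write $P(u,d;v,d')$ for its probability. We will prove that
\begin{equation}\label{eq:goal}
P(u,d;v,d+k)\le\pi_k:=\frac{16^{-k}}{50k^2}\qquad\text{for all }k\ge1.
\end{equation}
Let $\mathcal H(w)$ be the statement that~\eqref{eq:goal} holds whenever $v-u<w$, for all $d$ and all $\alpha,\beta$ as above. The numbers $\pi_k$ satisfy
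\begin{equation}\label{eq:conv}
\sum_{c=1}^{k-1}\pi_c\pi_{k-c}
=\frac{\pi_k}{50}\sum_{c=1}^{k-1}\Big(\frac1c+\frac1{k-c}\Big)^2
\le\frac{4\pi_k}{50}\sum_{c\ge1}\frac1{c^2}\le0.14\,\pi_k .
\end{equation}

We begin by showing that an end of the interval can be cut off cheaply if the lag is hard to maintain there.

\begin{lemma}\label{lem:cut}
Assume $\mathcal H(w)$, and let $v-u\le w$ and $k\ge1$. Then
\begin{align}
P(u,0;v,k)&\le P(u,0;h-1,k)+\big(P(u,0;h,0)+0.41\big)\pi_k &&\text{for }u<h\le v,\label{eq:cutright}\\
P(u,0;v,k)&\le P(h+1,0;v,k)+\big(P(h,k;v,k)+0.41\big)\pi_k &&\text{for }u\le h<v.\label{eq:cutleft}
\end{align}
\end{lemma}

\begin{proof}
We first show that, for $u<h<v$,
\begin{equation}\label{eq:deleted}
\Pr\big[E(u,0;v,k)\text{ holds and $h$ is deleted}\big]\le0.1\,\pi_k.
\end{equation}
If $h$ is deleted, it lies inside a step $(h^-,h^+)$ containing $g=h^+-h^--1\ge1$ deleted indices. For each $g$ there are at most $g$ such steps, and each occurs with probability at most $\delta^g$. Condition on the step and define
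\[
X=\max\{c:E(u,0;h^-,c)\},\qquad Y=\max\{c:E(h^+,k-c;v,k)\},
\]
where $\max\emptyset=-\infty$. These variables are independent, and the conditioning does not affect them. By $\mathcal H(w)$, each is at least $c$ with probability at most $\pi_c$, for every $c\ge1$. For $y\ge1$, splitting into the cases $X\ge y$, $X\le0$ and $0<X<y$ and using~\eqref{eq:conv} gives $\Pr[X+Y\ge y]\le2.14\,\pi_y$.

Suppose that $E(u,0;v,k)$ holds, and that the step has window $[j,j')$. Then $X\ge h^--j$ and $Y\ge k-h^++j'$. Since $j'>j$, we get $X+Y\ge k-g$. Using $k/(k-g)\le g+1$ for $g<k$, we bound the probability in~\eqref{eq:deleted} by
\[
2.14\sum_{g=1}^{k-1}g\delta^g\pi_{k-g}+\sum_{g\ge k}g\delta^g
\le\pi_k\Big(2.14\sum_{g\ge1}g(g+1)^2(16\delta)^g+\frac{50k^3(16\delta)^k}{(1-\delta)^2}\Big).
\]
The two terms in parentheses are at most $0.014$ and $0.081$. This proves~\eqref{eq:deleted}.

Next we claim that, for $u<h\le v$,
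\begin{equation}\label{eq:cut1}
P(u,0;v,k)\le P(u,0;h,k)+\big(P(u,0;h,0)+0.31\big)\pi_k.
\end{equation}
This is trivial for $h=v$. For $h<v$, define $X$ and $Y$ as before with $h^-=h^+=h$. If $E(u,0;v,k)$ holds and $h$ survives, then $X+Y\ge k$. This can happen in four ways.
\begin{itemize}
\item $X\ge k$, which has probability $P(u,0;h,k)$.
\item $0<X<k$ and $Y\ge k-X$, which has probability at most $0.14\,\pi_k$.
\item $X=0$ and $Y\ge k$, which has probability at most $P(u,0;h,0)\,\pi_k$.
\item $X<0$ and $Y\ge k+1$, which has probability at most $\pi_{k+1}\le\pi_k/16$.
\end{itemize}
Adding these bounds to~\eqref{eq:deleted} gives~\eqref{eq:cut1}.

Finally, $P(u,0;h,k)\le P(u,0;h-1,k)+0.1\,\pi_k$. Indeed, the left side is zero if $h-1=u$. Otherwise, \eqref{eq:deleted} applied to $[u,h]$ covers the case where $h-1$ is deleted. If $h-1$ survives, then removing the last step and its nonempty window shows that $E(u,0;h-1,k)$ holds. Together with~\eqref{eq:cut1}, this proves~\eqref{eq:cutright}.

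To obtain~\eqref{eq:cutleft}, reflect $\alpha$ so as to reverse $[u,v)$ and reflect $\beta$ so as to reverse $[u,v-k)$. This preserves tame alignments and turns lag $d$ into lag $k-d$. Now apply~\eqref{eq:cutright}.
\end{proof}

If, on the other hand, a lag can be maintained with constant probability, then the two sequences must be close at that lag.

\begin{lemma}\label{lem:close}
Assume $\mathcal H(w)$, and let $v-u\le w$. If $P(u,d;v,d)\ge1/20$, then
\begin{equation}\label{eq:close}
\sum_{h\in I}\Delta(\alpha_h,\beta_{h-d})\le D(\ell+|I|)\qquad\text{for all intervals }I\subseteq[u,v).
\end{equation}
\end{lemma}

\begin{proof}
For each outcome in $E(u,d;v,d)$, choose an alignment witnessing it. Let $Z$ be the set of $h$ such that $(h,h+1)$ is a step with window $\{h-d\}$. For all other outcomes, put $Z=\emptyset$.

Fix $h\in[u,v)$. The pair $(h,h+1)$ is a step except with probability $2\delta$. Suppose that it is a step and has window $[j,j')$. If $j<h-d$, then $E(u,d;h,d+1)$ holds. If $j'>h+1-d$, then $E(h+1,d-1;v,d)$ holds. If neither inequality holds, then $h\in Z$. So $\mathcal H(w)$ gives
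\[
\Pr[h\in Z]\ge\tfrac1{20}-2\delta-2\pi_1\ge\tfrac1{25}.
\]
When $Z\cap I$ is nonempty, all steps from its first element to its last have their windows in $I-d$. Hence~\eqref{eq:budget} shows that $\sum_{h\in Z\cap I}\Delta(\alpha_h,\beta_{h-d})\le\Gamma(\ell+|I|)$ for every outcome. Taking expectations proves~\eqref{eq:close}.
\end{proof}

Closeness at both lag $0$ and lag $k$ makes $\beta$ nearly $k$-periodic. The next lemma handles this case, and it is the only place where the bound $\beta_j\ge\Lambda$ is used.

\begin{lemma}\label{lem:periodic}
Let $1\le k\le\ell$, and suppose that~\eqref{eq:close} holds for both $d=0$ and $d=k$. Then $P(u,0;v,k)\le n\delta^{2\ell}$.
\end{lemma}

\begin{proof}
We may assume $u<v$. Suppose that $E(u,0;v,k)$ holds, and fix an alignment witnessing it. Put $f(u)=u$. If a step ends at $h$ and has window $[j,j')$, put $f(h)=j'$. Let $i$ be the last index at which $f$ is defined and $f(i)\ge i$. Since $f(v)\le v-k$, we have $i<v$. We will find $2\ell$ indices in $(i,v)$, determined by $i$, $k$ and $\beta$ alone, that must all have been deleted. A union bound over $i$ then proves the lemma.

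Define
\[
\tau_h=h-i+\ell,\qquad M=\beta_{i-k:i},\qquad\sigma=\sqrt{DM/k}.
\]
Call an integer $h\ge i$ \emph{near} if $\tau_h\sigma\le M/20$.

\emph{The period changes slowly.} For $i\le h\le v$, let $z^h\in\mathbb R^k$ have entry $\sqrt{\beta_y}$ in coordinate $y\bmod k$, for each $y\in[h-k,h)$. Passing from $z^y$ to $z^{y+1}$ changes a single coordinate, by $\sqrt{\beta_y}-\sqrt{\beta_{y-k}}$. Between $i$ and $h$, each coordinate changes at most $\lceil(h-i)/k\rceil\le\tau_h/k$ times. By Cauchy--Schwarz, \eqref{eq:delta} and~\eqref{eq:close},
\begin{equation}\label{eq:drift}
\|z^h-z^i\|_2\le\Big(\frac{\tau_h}{k}\sum_{y=i}^{h-1}\Delta(\beta_y,\beta_{y-k})\Big)^{1/2}
\le\Big(\frac{4D\tau_h^2}{k}\Big)^{1/2}=\frac{2\tau_h\sigma}{\sqrt M}.
\end{equation}
If $h$ is near, the right side is at most $\sqrt M/10$. Since $\|z^h\|_2^2=\beta_{h-k:h}$, every near $h\le v$ satisfies
\begin{equation}\label{eq:mass}
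0.81M\le\beta_{h-k:h}\le1.21M
\qquad\text{and}\qquad
\beta_{i:h}\le1.21M\tau_h/k.
\end{equation}
The last inequality follows by covering $[i,h)$ with $[h-k,h)$, $[h-2k,h-k)$, and so on.

\emph{The alignment falls behind slowly.} Let $h>i$ be near and be the end of a step. By the choice of $i$ we have $f(h)<h$. The windows of the steps from $i$ to $h$ lie in $[i,f(h))$, so their total $\beta$-mass $W$ is at most $\beta_{i:f(h)}$. By~\eqref{eq:delta} and~\eqref{eq:budget}, we have $\Delta(\alpha_{i:h},W)\le D\tau_h$. By~\eqref{eq:delta} and~\eqref{eq:close}, we have $\Delta(\alpha_{i:h},\beta_{i:h})\le D\tau_h$. Thus $\sqrt{\beta_{i:h}}-\sqrt W\le2\sqrt{D\tau_h}$, and~\eqref{eq:mass} gives
\begin{equation}\label{eq:lag}
\beta_{f(h):h}\le\beta_{i:h}-W\le4\sqrt{D\tau_h\,\beta_{i:h}}\le5\tau_h\sigma.
\end{equation}
If $v$ were near, we would get $0.81M\le\beta_{v-k:v}\le\beta_{f(v):v}\le M/4$. So $v$ is not near, and every near index is smaller than $v$.

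\emph{Many indices must be deleted.} For $h>i$, let $y(h)$ be the element of $[i-k,i)$ congruent to $h-1$ modulo $k$. Call $h$ a \emph{checkpoint} if $\tau_h\sigma\le\beta_{y(h)}/20$. Since $\beta_{y(h)}\le M$, a checkpoint is near and so lies in $(i,v)$. By~\eqref{eq:drift}, it satisfies
\[
\sqrt{\beta_{h-1}}\ge\sqrt{\beta_{y(h)}}-\frac{\beta_{y(h)}}{10\sqrt M}\ge0.9\sqrt{\beta_{y(h)}}.
\]
If a checkpoint $h$ survived, then~\eqref{eq:lag} would give
\[
0.81\beta_{y(h)}\le\beta_{h-1}\le\beta_{f(h):h}\le\beta_{y(h)}/4,
\]
which is impossible. Hence every checkpoint is deleted.

The checkpoints with $y(h)=y$ are the members of one residue class modulo $k$ that satisfy $1\le h-i\le\beta_y/(20\sigma)-\ell$. The number of checkpoints is therefore at least
\[
\sum_{y=i-k}^{i-1}\Big(\frac{\beta_y/(20\sigma)-\ell}{k}-1\Big)
=\frac1{20}\sqrt{\frac{M}{Dk}}-\ell-k
\ge\frac1{20}\sqrt{\frac{\Lambda}{D}}-2\ell=2\ell.\qedhere
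\]
\end{proof}

We can now carry out the induction.

\begin{lemma}\label{lem:induction}
The statement $\mathcal H(w)$ holds for every $w\ge1$.
\end{lemma}

\begin{proof}
Our convention for $u=v$ gives $\mathcal H(1)$. Assume $\mathcal H(w)$ and let $v-u=w$. After shifting $\beta$, we may take $d=0$. We may also take $k\le\ell$, since otherwise tameness gives $P(u,0;v,k)=0$.

Let $v'$ be the largest index in $[u,v]$ with $P(u,0;v',0)\ge1/20$. Let $u'$ be the smallest index in $[u,v']$ with $P(u',k;v',k)\ge1/20$. Both exist, because these probabilities equal $1$ when the endpoints coincide. If $v'<v$, apply~\eqref{eq:cutright} with $h=v'+1$. If $u'>u$, apply~\eqref{eq:cutleft} on $[u,v']$ with $h=u'-1$. In all cases,
\[
P(u,0;v,k)\le P(u',0;v',k)+0.92\,\pi_k.
\]
Lemma~\ref{lem:close}, applied to $[u,v']$ and to $[u',v']$, shows that~\eqref{eq:close} holds on $[u',v')$ for both $d=0$ and $d=k$. So Lemma~\ref{lem:periodic} gives
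\[
P(u',0;v',k)\le n\delta^{2\ell}\le(10^{-8}e)^\ell\le0.01\,\pi_\ell\le0.01\,\pi_k.
\]
This proves $\mathcal H(w+1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
By~\eqref{eq:goal}, a tame alignment inside $[0,m-1)$ exists with probability at most $\pi_1=1/800$.

Except with probability $n\delta^{\ell/2}$, every step $(i,i')$ has $i'-i\le\ell/2$. Assume this, and suppose that some alignment inside $[0,m-1)$ is not tame. Among its blocks with saving greater than $\ell$, take one with the fewest steps. It has at least two steps, and removing the last one leaves a tame block with saving greater than $\ell/2$. Suppose that this block leads from $u$ to $v$ and that its first window starts at $j$. Then $E(u,u-j;v,u-j+\ell/2)$ holds. There are at most $n^3$ triples $(u,v,j)$, so the total probability is at most
\[
\frac1{800}+n\delta^{\ell/2}+n^3\pi_{\ell/2}\le\frac1{500}.\qedhere
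\]
\end{proof}

\section{Full algorithm/analysis}\label{sec:algorithm}

We may take $L=\lceil C\log^2n\rceil$, so that $L\le A$. Choose $C$ large enough that $pL\ge160000\cdot34\,\ell^2$. As in~\cite{ALN25}, we attach $L$ zeros to each end of $x$, and simulate this by attaching an independent $\Bin(L,p)$ number of zeros to each end of every trace. The padded string has the form
\[
0^{a_0}\,1\,0^{a_1}\,1\cdots1\,0^{a_t},
\qquad L\le a_i\le3A,\quad\sum_ia_i\le3n,\quad t+1\le n.
\]
It suffices to find $t$ and $a_0,\dots,a_t$.

Number the ones from $1$ to $t$, and treat the two ends of the string as ones numbered $0$ and $t+1$ that always survive. In a given trace, let $0=i_0<\dots<i_{r+1}=t+1$ be the surviving ones, and let $\alpha_i\sim\Bin(a_i,p)$ count the surviving zeros of run $i$. The algorithm observes the \emph{gaps} $s_q=\alpha_{i_q:i_{q+1}}$ for $0\le q\le r$. Conditioned on $\alpha$, this is the model of Section~\ref{sec:align}.

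Put $\mu_i=pa_i$ and $\xi_i=\Delta(\alpha_i,\mu_i)$. We use three definitions.
\begin{itemize}
\item An integer $b_i\ge0$ is \emph{accurate} if $\Delta(b_i,\mu_i)\le4$.
\item A trace is \emph{typical} if $\sum_{i\in I}\xi_i\le2(\ell+|I|)$ for all intervals $I\subseteq[0,t+1)$.
\item For $0\le m\le t$, the event $G_m$ requires the following. Ones $m$ and $m+1$ survive. If $m>0$, then $S[0,m]$ has no $34$-alignment to $\mu$ inside $[0,m-1)$. If $m<t$, then $S[m+1,t+1]$ has no $34$-alignment to $\mu$ inside $[m+2,t+1)$.
\end{itemize}
Neither typicality nor $G_m$ refers to any estimates. This is what will allow us to reuse traces.

\begin{lemma}\label{lem:events}
A trace is typical with probability at least $1-n^{-18}$. For each $m$, we have $\Pr[\xi_m>4]\le0.002$ and $\Pr[G_m]\ge0.99$.
\end{lemma}

\begin{proof}
Since $\xi_i\le(\alpha_i-\mu_i)^2/\mu_i$, Hoeffding's inequality gives $\Pr[\xi_i>y]\le2e^{-2py}\le2e^{-1.9y}$. This proves the bound for $\xi_m$. It also gives $\E e^{\xi_i}\le1+2/0.9<e^2$. By independence and Markov's inequality, a fixed interval violates typicality with probability at most $e^{-\ell}\le n^{-20}$, and there are at most $n^2$ intervals.

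For $G_m$, condition on $\alpha$ and apply Lemma~\ref{lem:main} with $\Gamma=34$ on each side of run $m$. This gives $\Pr[G_m]\ge1-2\delta-2/500\ge0.99$.
\end{proof}

Given estimates $b$, say that gap $q$ is \emph{left-certified for $m$} if either $m=0$, or $s_0,\dots,s_{q-1}$ does not fit $b$ inside $[0,m-1)$. Say that it is \emph{right-certified for $m$} if either $m=t$, or $s_{q+1},\dots,s_r$ does not fit $b$ inside $[m+2,t+1)$. Both conditions can be tested in polynomial time.

\begin{lemma}\label{lem:cert}
Suppose that $b_i$ is accurate for all $i<m$.
\begin{enumerate}
\item If the trace is typical and gap $q$ is left-certified for $m$, then $i_q\ge m$.
\item If $G_m$ holds, then the gap $q$ with $(i_q,i_{q+1})=(m,m+1)$ is left-certified for $m$.
\end{enumerate}
If $b_i$ is accurate for all $i>m$, the same statements hold for right-certification, with the conclusion $i_{q+1}\le m+1$ in the first.
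\end{lemma}

\begin{proof}
For $i<m$, \eqref{eq:delta} gives $\Delta(\alpha_i,b_i)\le2\xi_i+8$. In a typical trace, we thus have $\sum_{i\in I}\Delta(\alpha_i,b_i)\le12(\ell+|I|)$ for all intervals $I\subseteq[0,m)$. If $i_q\le m-1$, then Lemma~\ref{lem:true} shows that $s_0,\dots,s_{q-1}$ fits $b$ inside $[0,i_q)\subseteq[0,m-1)$. This proves the first statement.

Every window $J\subseteq[0,m)$ satisfies $\Delta(b(J),\mu(J))\le4|J|$, and hence $\Delta(s,\mu(J))\le2\Delta(s,b(J))+8|J|$ for all $s$. A fit is a $13$-alignment to $b$, so it is also a $34$-alignment to $\mu$. This proves the second statement. The argument from the right is symmetric.
\end{proof}

\subsection{Coarse estimation}

The procedure \textsc{Coarse} draws $2\ell+1$ traces once. It then runs the following round for $m=0,1,\dots$, stopping after at most $n$ rounds.
\begin{enumerate}
\item In each trace, use $b_0,\dots,b_{m-1}$ to select the first gap that is left-certified for $m$. Record its length, or record $0$ if there is no such gap.
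\item Set $b_m$ to the median of the recorded values.
\item If the selected gap is the last gap in more than half of the traces, output $m$ and $b_0,\dots,b_m$, and stop.
\end{enumerate}

\begin{theorem}[Coarse estimation]\label{thm:coarse}
With probability at least $1-n^{-17}$, \textsc{Coarse} outputs $t$ and accurate estimates $b_0,\dots,b_t$.
\end{theorem}

\begin{proof}
Call a trace \emph{$m$-good} if it is typical, $G_m$ holds, and $\xi_m\le4$. By Lemma~\ref{lem:events}, this has probability at least $0.98$. By Hoeffding's inequality, the $m$-good traces form a majority except with probability $e^{-0.46(2\ell+1)}\le n^{-18}$. So, with probability at least $1-n^{-17}$, they form a majority for every $m\le t$. The rest of the argument is deterministic.

Suppose that $b_0,\dots,b_{m-1}$ are accurate. By Lemma~\ref{lem:cert}, in every $m$-good trace we select the gap between ones $m$ and $m+1$. Its length $\alpha_m$ is accurate, and it is the last gap exactly when $m=t$. The accurate values form an interval, so the median $b_m$ is accurate. The stopping decision is also correct, and the theorem follows by induction on $m$.
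\end{proof}

\subsection{Fine estimation}

Let $\lambda=\log(4n/(A\eta))$. Given $t$ and $b_0,\dots,b_t$, the procedure \textsc{Fine} draws $N=\lceil15A\lambda\rceil$ fresh traces. It does the following for each $m\le t$.
\begin{enumerate}
\item From each trace that has one, take a gap that is both left-certified and right-certified for $m$.
\item Average the lengths of these gaps, divide by $p$, and output the nearest integer.
\end{enumerate}

\begin{theorem}[Fine estimation]\label{thm:fine}
If $t$ is correct and $b_0,\dots,b_t$ are accurate, then \textsc{Fine} outputs $a_0,\dots,a_t$ with probability at least $1-\eta/2-(N+n)n^{-18}$.
\end{theorem}

\begin{proof}
Let $H_m$ be the event that ones $m$ and $m+1$ survive and that the gap between them is certified for $m$ from both sides. By Lemmas~\ref{lem:events} and~\ref{lem:cert}, $\Pr[H_m]\ge\Pr[G_m]\ge0.99$. The event $H_m$ is determined by the deletions of ones and by the $\alpha_i$ with $i\ne m$, so it is independent of $\alpha_m$.

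Let $N_m$ be the number of traces in which $H_m$ holds. Let $\hat a_m$ be the average of $\alpha_m/p$ over these traces. Since $N\ge2\ell+1$, Hoeffding's inequality gives $N_m\ge N/2$ except with probability $n^{-18}$. Conditioned on which traces satisfy $H_m$, the sum of their values $\alpha_m$ has law $\Bin(N_ma_m,p)$. So when $N_m\ge N/2$, the conditional probability that $|\hat a_m-a_m|\ge1/2$ is at most
\[
2\exp\Big(-\frac{p^2N_m}{2a_m}\Big)\le2\exp\Big(-\lambda\cdot\frac{3A}{a_m}\Big)\le\frac{2a_m}{3A}\,e^{-\lambda}.
\]
Here we used $e^{-\lambda y}\le e^{-\lambda}/y$ for $\lambda,y\ge1$. The sum of these bounds over $m$ is at most $(2n/A)e^{-\lambda}=\eta/2$.

It remains to compare $\hat a_m$ with what the algorithm computes. Except with probability $Nn^{-18}$, all $N$ traces are typical. In a typical trace, Lemma~\ref{lem:cert} shows that a gap certified from both sides satisfies $m\le i_q<i_{q+1}\le m+1$. Such a gap therefore exists exactly when $H_m$ holds, and its length is $\alpha_m$. So the number that \textsc{Fine} rounds is $\hat a_m$.
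\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run \textsc{Coarse}, run \textsc{Fine}, and remove the padding. This takes polynomial time and $2\ell+1+N=O(A\log(n/(A\eta)))$ traces. Since $n\ge C\log^2n$ and $\eta\ge n^{-10}$, we have $N\le n^2$. The failure probability is thus at most $\eta/2+3n^{-16}\le\eta$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

In this section $\delta\in(0,1)$ is any fixed constant, and implicit constants may depend on it. We use standard information-theoretic inequalities, for which see~\cite{CT06}.

\subsection{The separation}

Let $U=0^{L+1}1$, $V=0^L1$ and $B=\lceil\sqrt L\rceil$. We first show that $B$ copies of $U$ can be confused with $B+1$ copies.

\begin{lemma}\label{lem:common}
Let $s=\lfloor pB(L+1)\rfloor$. There is $\omega\in(0,1)$ with $\omega\ge e^{-O(\sqrt L)}$ such that a trace of $U^B$ and a trace of $U^{B+1}$ each equal $0^s$ with probability at least $\omega$.
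\end{lemma}

\begin{proof}
Let $Z\in\{B(L+1),(B+1)(L+1)\}$ be the number of zeros in the string, so that $|s-pZ|\le L+2$. The method of types and the inequality $\mathrm{KL}\le\chi^2$ give
\[
\Pr[\Bin(Z,p)=s]\ge\frac{e^{-Z\,\mathrm{KL}(s/Z\,\|\,p)}}{Z+1}
\ge\frac1{Z+1}\exp\Big(-\frac{(L+2)^2}{p\delta Z}\Big)\ge e^{-O(\sqrt L)}.
\]
Independently of this, all the ones are deleted with probability at least $\delta^{B+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $M=\lfloor n/((2B+4)(L+2))\rfloor$. If $M=0$, the claimed bound is zero for large $K$, so assume $M\ge1$. For $h\in\{1,2\}$, let $x^{(h)}$ consist of $M(2B+2)+2$ blocks, all equal to $U$ except for block number $M(B+1)+h$, which is $V$. Extend both strings to length $n$ with the same prefix of $UUU\cdots$. They are distinct, $L$-separated, and have no run longer than $L+1$. The trace of the common extension can be simulated, so we ignore it.

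\emph{A more informative experiment.} We generate a trace as follows. Toss fair coins $c_1,\dots,c_M\in\{0,1\}$. Divide the blocks, in order, into $M$ left groups of sizes $B+c_j$, a center of $M+2$ blocks, and $M$ right groups of sizes $B+1-c_j$. The block $V$ always lies in the center, at position $M+h-\sum_jc_j$.

By Lemma~\ref{lem:common}, for either value of $c_j$, the joint law of the traces of the $j$th left and right groups has mass at least $\omega^2$ on $(0^s,0^s)$. Declare $j$ \emph{hidden} with probability $\omega^2$, independently of everything else. If $j$ is hidden, let both traces be $0^s$. Otherwise, draw them from the normalized remainder of their joint law.

For the $i$th central block, put $\zeta_i=1$ if it is $V$, or if it is $U$ and its first zero is deleted. Otherwise put $\zeta_i=0$. The trace of this block is a fresh trace of $V$, preceded by a zero exactly when $\zeta_i=0$.

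Now reveal the set of hidden indices, the coins of all other indices, and $\zeta$. From this observation one can generate a trace of $x^{(h)}$ without knowing $h$. It therefore suffices to bound the squared Hellinger distance $H^2=\sum_o(\sqrt{Q_1(o)}-\sqrt{Q_2(o)})^2$ between the two laws $Q_1,Q_2$ of the observation.

\emph{Bounding the distance.} Condition on the hidden set and the revealed coins, whose law does not depend on $h$. Let $R$ be the number of hidden indices. The position of $V$ in the center has a law $\nu_h$ that is a translate of $\Bin(R,1/2)$, and $\nu_2$ is $\nu_1$ shifted by one. Relative to independent $\mathrm{Bernoulli}(\delta)$ bits, $\zeta$ has density
\[
F_h=\frac1\delta\sum_i\nu_h(i)\,\zeta_i\in[0,1/\delta].
\]
Under this reference law, Parseval's identity gives
\[
\E(F_1-F_2)^2=\frac p\delta\|\nu_1-\nu_2\|_2^2
=\frac{p}{2\pi\delta}\int_{-\pi}^{\pi}4\sin^2\frac\theta2\,\cos^{2R}\frac\theta2\,d\theta
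=O\big((R+1)^{-3/2}\big).
\]
Also, $\E F_1=1$ and $\|\nu_1\|_2^2\le\max_i\nu_1(i)\le(R+1)^{-1/2}$. So Hoeffding's inequality gives $\Pr[F_1<1/2]\le\exp(-\delta^2\sqrt{R+1}/2)$. Hence
\[
\E\big(\sqrt{F_1}-\sqrt{F_2}\big)^2\le2\,\E(F_1-F_2)^2+\frac1\delta\Pr[F_1<1/2]=O\big((R+1)^{-3/2}\big).
\]
We now average over $R\sim\Bin(M,\omega^2)$. Since
\[
\E\frac1{(R+1)^2}\le\E\frac{2}{(R+1)(R+2)}\le\frac2{(M\omega^2)^2},
\]
Jensen's inequality yields $H^2=O((M\omega^2)^{-3/2})$.

The total variation distance between $N$ independent observations under the two hypotheses is at most $\sqrt{NH^2}$. Reconstruction requires it to be at least $1/3$. Therefore $N=\Omega((M\omega^2)^{3/2})$, which is at least $n^{3/2}e^{-K\sqrt L}$ for a suitable $K$.
\end{proof}

\subsection{The number of traces}

Finally, a standard application of Fano's inequality matches the bound in Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:fano}
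Let $n\ge60$, $1\le L\le n/5$ and $L<A\le n$. Reconstructing, with probability at least $2/3$, every $L$-separated $n$-bit string with no run longer than $A$ requires $\Omega(A\log(2n/A))$ traces.
\end{proposition}

\begin{proof}
Let $a=\min\{A,\lfloor n/4\rfloor-1\}$ and $k=\lfloor(n+1)/(a+1)\rfloor$, so that $a>L$ and $k\ge4$. Let $y=(0^a1)^k0^{n+1-k(a+1)}$. Removing one zero from any one of the first $k$ runs of $y$ gives $k$ different strings in the class. The trace law of each has Kullback--Leibler divergence from that of $y$ at most
\[
\mathrm{KL}\big(\Bin(a-1,p)\,\|\,\Bin(a,p)\big)\le\chi^2\big(\Bin(a-1,p)\,\|\,\Bin(a,p)\big)=\frac{p}{\delta a}.
\]
So $N$ traces carry at most $Np/(\delta a)$ nats of information about a uniformly random choice among these strings. By Fano's inequality, this must be at least $\frac23\log k-\log2\ge\frac16\log k$. The claim follows because $a=\Omega(A)$ and $\log k=\Omega(\log(2n/A))$.
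\end{proof}

\begin{thebibliography}{KMMP21}

\bibitem[ALN25]{ALN25}
A.~Aamand, A.~Liu and S.~Narayanan.
Near-optimal trace reconstruction for mildly separated strings.
In \emph{ICALP}, 2025. arXiv:2411.18765.

\bibitem[BKKM04]{BKKM04}
T.~Batu, S.~Kannan, S.~Khanna and A.~McGregor.
Reconstructing strings from random traces.
In \emph{SODA}, 2004.

\bibitem[BVW26]{BVW26}
A.~Burudgunte, P.~Valiant and H.~Wang.
Quasipolynomial trace reconstruction.
arXiv:2607.04073, 2026.

\bibitem[Cha21]{Chase21}
Z.~Chase.
New lower bounds for trace reconstruction.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 2021. arXiv:1905.03031.

\bibitem[CT06]{CT06}
T.~Cover and J.~Thomas.
\emph{Elements of Information Theory}, second edition. Wiley, 2006.

\bibitem[DRRS20]{DRRS21}
S.~Davies, M.~R\'acz, C.~Rashtchian and B.~Schiffer.
Approximate trace reconstruction.
arXiv:2012.06713, 2020.

\bibitem[HL20]{HL20}
N.~Holden and R.~Lyons.
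Lower bounds for trace reconstruction.
\emph{Ann. Appl. Probab.}, 30(2):503--525, 2020.

\bibitem[KMMP21]{KMMP21}
A.~Krishnamurthy, A.~Mazumdar, A.~McGregor and S.~Pal.
Trace reconstruction: generalized and parameterized.
\emph{IEEE Trans. Inform. Theory}, 2021. arXiv:1904.09618.

\bibitem[MPV14]{MPV14}
A.~McGregor, E.~Price and S.~Vorotnikova.
Trace reconstruction revisited.
In \emph{ESA}, 2014.

\bibitem[Ope26a]{OAI26a}
OpenAI.
Quantitative lower bounds for trace reconstruction.
Preprint, \texttt{github.com/openai/math}, September 2026.

\bibitem[Ope26b]{OAI26b}
OpenAI.
Uniform quasipolynomial-time trace reconstruction.
Preprint, \texttt{github.com/openai/math}, October 2026.

\bibitem[Pag54]{Page54}
E.~S. Page.
Continuous inspection schemes.
\emph{Biometrika}, 41:100--115, 1954.

\end{thebibliography}

\end{document}
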